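\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\wC}{\widetilde C}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\title{Framed instanton homology and the torsion of singular instanton homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over $\F=\Z/2$, the framed instanton homology of the Dehn surgeries on a knot $K$ is governed by two integers $r_2(K)$ and $M(K)$. We identify them as the dimension and the Euler characteristic of the torsion in the singular instanton homology of $K$ with local coefficients. We also prove a sharp adjunction inequality over $\F$. It follows that $r_2\equiv M \pmod 8$ and $|M|\le 4g_4$, which answers two questions of Ghosh and Miller Eismeier. We compute both integers for all alternating knots and all torus knots.

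As an application, we enlarge the range of slopes for which surgery on a non-trivial knot cannot be nondegenerate $\SU(2)$-abelian.
\end{abstract}
\maketitle

\section{Introduction}

Kronheimer and Mrowka's framed instanton homology $I^\#(Y,w)$ is an invariant of a closed oriented $3$-manifold $Y$ with a $1$-cycle $w$ \cite{KM11,Sca}. As $Y$ runs over the Dehn surgeries on a knot $K\subset S^3$, its dimension is controlled by two integers. Baldwin and Sivek discovered this in characteristic zero, where the integers are written $r_0(K)$ and $\nu^\#(K)$ \cite{BS}, and Li and Ye extended it to every field \cite{LY}. Over $\F=\Z/2$ the strongest result is due to Ghosh and Miller Eismeier.

\begin{theorem}[{\cite[Theorem 1.3]{GME}}]\label{thm:GME}
Each knot $K$ has invariants $r_2(K),M(K)\in4\Z$, with $r_2\ge|M|$, such that
\[\dim I^\#(S^3_{p/q}(K),w;\F)=q\,r_2(K)+|p-qM(K)|\]
for coprime $p,q$ with $q>0$. The one exception is $p/q=M(K)$ with $w$ trivial mod $2$, where the dimension is $r_2(K)+2$.
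\end{theorem}

They relate $M$ to Fr{\o}yshov's invariant $q_3$, and compute $r_2$ and $M$ for twist knots and one family of pretzel knots. They ask whether $r_2\equiv M\pmod 8$ and whether $|M|\le4g_4$ \cite[Questions 1.11, 1.12]{GME}. We answer both questions affirmatively.

Our first result says what the two integers are. Let $\I(K)$ be the unreduced singular instanton homology of $K$ with local coefficients in $R=\F[t^{\pm1}]$, graded mod $2$ so that its free part is even. Let $I^\natural(K;\F)$ be the reduced group with constant coefficients.

\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be a knot, and write $\dim I^\natural(K;\F)=2s+1$. There are nonzero integers $k_1,\dots,k_s$ such that
\[\I(K)\cong\Big(R\oplus\bigoplus_{i=1}^sR/(t^2+1)^{|k_i|}\Big)^{\oplus2},\]
where the $i$th summand is even if $k_i>0$ and odd if $k_i<0$. They satisfy
\[r_2(K)=4\sum_i|k_i|,\qquad M(K)=4\sum_ik_i.\]
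In particular, $r_2(K)\equiv M(K)\pmod8$ and $r_2(K)\ge2\dim I^\natural(K;\F)-2$.
\end{theorem}

Thus $r_2$ and $M$ are the dimension and the Euler characteristic of the torsion of $\I(K)$. The same description holds for $r_0$ and $\nu^\#$ over $\Q$; see Theorem \ref{thm:torsion}. Write $\|\Delta_K\|$ for the sum of the absolute values of the coefficients of the Alexander polynomial. Since $\dim I^\natural(K;\F)\ge\|\Delta_K\|$ by \cite{KM10} and \cite[Proposition 1.4]{KM11}, we obtain
\begin{equation}\label{eq:alex}
r_2(K)\ge2\|\Delta_K\|-2.
\end{equation}

The introduction of \cite{GME} points out that no adjunction inequality was known in characteristic $2$. Our second result supplies one. For a connected surface $\Sigma$, orientable or not, put $b(\Sigma)=\dim H_1(\Sigma;\F)$, and let $e(\Sigma)$ be its normal Euler number.

\begin{theorem}\label{thm:adj}
If a cobordism $W$ contains a smooth closed connected surface $\Sigma$ with $e(\Sigma)>2b(\Sigma)$, then $I^\#(W,c;\F)=0$ for every bundle $c$.
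\end{theorem}

This is sharp, as $S^4$ contains surfaces with $e=2b$ for every $b$. For a surface $\Sigma\subset B^4$ bounded by $K$, we normalize $e(\Sigma)$ so that capping off $\Sigma$ in the trace of $n$-surgery gives normal Euler number $n+e(\Sigma)$.

\begin{corollary}\label{cor:genus}
Every smooth connected surface $\Sigma\subset B^4$ with boundary $K$ satisfies
\[|M(K)+e(\Sigma)|\le2b(\Sigma).\]
In particular, $|M(K)|\le4g_4(K)$.
\end{corollary}

This is the inequality that Ozsv\'ath, Stipsicz and Szab\'o proved for $-4\upsilon(K)$ \cite{OSS}. Together, our two theorems determine the surgery formula for two large classes of knots. Our convention is $\sigma(T_{2,3})=-2$.

\begin{theorem}\label{thm:comp}
\begin{enumerate}
\item If $K$ is alternating, then $r_2(K)=2\det(K)-2$ and $M(K)=-2\sigma(K)$.
\item Cut a $p\times q$ rectangle into squares by the Euclidean algorithm, and let $\omega(p,q)$ count the squares of odd side. Then $r_2(T_{p,q})=M(T_{p,q})=pq-\omega(p,q)$.
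\end{enumerate}
\end{theorem}

The bound $|M|\le4g_4$ is therefore attained by $T_{2,2g+1}$ for every $g$.

A knot is an \emph{instanton $L$-space knot over $\F$} when $r_2=|M|$. For such a knot of genus $g$, Ghosh and Miller Eismeier prove $|M|\ge4\lceil g/2\rceil$, building on \cite{LY2}. We improve this in two ways. Put
\[m(g)=\begin{cases}2g+2&g\text{ odd},\\2g+4&g\equiv2,4,6\pmod8,\\2g&g\equiv0\pmod8.\end{cases}\]

\begin{theorem}\label{thm:Lspace}
A non-trivial instanton $L$-space knot over $\F$ satisfies
\[|M(K)|\ge\max\{m(g(K)),\ 2\|\Delta_K\|-2\}.\]
\end{theorem}

The value $m(g)$ is attained in genus $1,2,3,4,6,10$ by $T_{2,3}$, $T_{2,5}$, $T_{3,4}$, $T_{3,5}$, $T_{4,5}$, $T_{5,6}$. The second bound is attained by every $T_{2,2g+1}$.

Recall that a rational homology sphere is \emph{nondegenerate $\SU(2)$-abelian} if its flat $\SU(2)$ connections are all abelian and nondegenerate.

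\begin{corollary}\label{cor:SU2}
If $K$ is non-trivial and $S^3_r(K)$ is nondegenerate $\SU(2)$-abelian, then
\[|r|>\max\{m(g(K)),\ 2\|\Delta_K\|-2\}.\]
\end{corollary}
\begin{proof}
Write $r=p/q$. By \cite[Lemma 5.8]{GME} we have $\dim I^\#(S^3_r(K);\F)=|p|$. Theorem \ref{thm:GME} then forces $r_2=|M|$ and $|r|>|M|$, so Theorem \ref{thm:Lspace} applies.
\end{proof}

\subsection*{Questions}
Theorem \ref{thm:comp}, compared with \cite{OSS,FK}, shows that $M=-4\upsilon$ for alternating knots and for torus knots.

\begin{question}
Is $M(K)=-4\upsilon(K)$ for every knot?
\end{question}

We have not removed the nondegeneracy hypothesis from Corollary \ref{cor:SU2}. Nor do we know the optimal bound in terms of the genus alone. For $T_{p,p+1}$ the excess $M-2g$ is about $\sqrt{2g}$.

\begin{question}
Must $|M|-2g$ tend to infinity with $g$ among instanton $L$-space knots over $\F$? Can it vanish for a non-trivial knot with $8\mid g$?
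\end{question}

\subsection*{Dependence on earlier work}
The proof of Theorem \ref{thm:main} is modelled on Bhat's triangle \cite{Bhat}, which presents the singular instanton homology of $K$ as the cone of a map $I^\#(S^3_n(K))\to I^\#(S^3_{n+2}(K))$. The two surgery triangles we use were also used, with constant complex coefficients, by Bhat, Li and Ye \cite[\S2]{BLY}. The new point is that local coefficients turn this map into a linear pencil, whose determinant has known degree. We also rely on Ye's formula for dual knots \cite{Ye} and on the complexes of Daemi and Scaduto \cite{DS}.

Theorem \ref{thm:main} needs the surgery formula only for large slopes, where it is also proved in \cite{LY}. So it gives a proof that $4$ divides $r_2$ and $M$ which avoids $q_3$. Section \ref{sec:surf} uses the exceptional slope in Theorem \ref{thm:GME}, and thus the equivariant theory on which \cite{GME} rests.

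\subsection*{Organization}
Section \ref{sec:bg} collects the results we quote. Theorem \ref{thm:main} is proved in Section \ref{sec:large}, and Theorem \ref{thm:adj} and Corollary \ref{cor:genus} in Section \ref{sec:surf}. Section \ref{sec:L} proves Theorem \ref{thm:Lspace}, and Section \ref{sec:comp} proves Theorem \ref{thm:comp}.

\section{Background}\label{sec:bg}

Throughout, $\Bbbk$ is $\F$ or $\Q$, and $R=\Bbbk[t^{\pm1}]$. Rational coefficients enter the theorems of the introduction only through the bound $m(g)$. We write $J^*$ for the mirror of a link $J$, and $U$ for an unknot in a small ball.

\subsection{Local coefficients}
For a link $J\subset Y$ and a $1$-cycle $w\subset Y\setminus J$, let $\I(Y,J,w)$ be the unreduced singular instanton homology in which an instanton is weighted by $t$ raised to its monopole number along $J$ \cite{KM13,KM21}. The variable $T$ of \cite{DS} satisfies $T^2=t$. In \cite{KM21} one takes $T_0=T$ and $T_1=T_2=T_3=1$. The definitions using $T^3$, a Hopf link, or (over $\F$) a theta graph agree by excision; see \cite[\S2]{Ye}.

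This is a finitely generated $R$-module with a relative $\Z/2$-grading. Up to isomorphism it depends on $w$ only through $[w]\in H_1(Y;\F)$. Cobordisms induce homogeneous maps, defined up to a unit. When $J$ is empty we recover $I^\#(Y,w;\Bbbk)\otimes R$. We omit $Y=S^3$ and $w=\varnothing$ from the notation, and use the following properties.

\begin{enumerate}
\item[(a)] \emph{K\"unneth formula} \cite[\S5]{KM11}, \cite[\S7]{Sca}. The module $A=\I(U)$ is free of rank $2$ and lies in one parity. Adding a split unknot tensors $\I$ with $A$, and $I^\#(Y\#Y')\cong I^\#(Y)\otimes I^\#(Y')$. Both isomorphisms are natural for split cobordisms.
\item[(b)] \emph{Duality.} Reversing orientation dualizes the chain complex, and a cobordism read backwards induces the transposed map.
\item[(c)] \emph{Finger moves} \cite[\S4.4]{KM21}. Over $\F$, immersed cobordisms induce maps, and a finger move multiplies the map by $t+t^{-1}$.
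\item[(d)] \emph{Skein triangle} \cite[\S6.2]{KM21}. Over $\F$, a link and its two resolutions at a crossing form an exact triangle. It is the sequence of a mapping cone, so the degrees of its three maps have odd sum. Mirroring reverses the cyclic order.
\item[(e)] \emph{Handles} \cite{KM13}, \cite[\S8.3]{DS}. Over $\Q$, the standard genus one cobordism acts on $A$ by
\[\mathsf h=\begin{pmatrix}0&2(t+t^{-1}-2)\\2&0\end{pmatrix},\qquad t\,\mathsf h^2=4(t-1)^2.\]
\end{enumerate}

\begin{lemma}\label{lem:rank}
Let $J\subset S^3$ have $m$ components, with $m=1$ if $\Bbbk=\Q$. After inverting $t-1$, the module $\I(J)$ is free of rank $2^m$ and lies in one parity.
\end{lemma}
\begin{proof}
Over $\F$, a crossing change followed by its reverse is a product modified by a finger move. By (c), crossing changes become isomorphisms once $t-1$ is inverted, and the unlink has homology $A^{\otimes m}$.

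Over $\Q$, a Seifert surface of genus $g$ gives a cobordism from $J$ to $U$ made of $2g$ oriented bands. Its composite with its reverse, in either order, is a product with $2g$ tubes attached. Each tube splits off a small unknot, carries it along an arc, and merges it back. By (a), its effect is to insert the two factors of a fixed element of $A\otimes A$ at its feet. The feet may then be moved together along the connected surface, so the tube acts as a standard handle. By (e), both composites are unit multiples of $(t-1)^{2g}$.
\end{proof}

We grade $\I(J)$ so that its free part is even. Let $\ell_+(J)$ and $\ell_-(J)$ be the dimensions over $\Bbbk$ of its even and odd torsion. Duality and the universal coefficient theorem give
\begin{equation}\label{eq:mirror}
\ell_\pm(J^*)=\ell_\mp(J).
\end{equation}

\subsection{The complex $\wC$}
Daemi and Scaduto associate to a knot $K$ a finitely generated free complex $(\wC,\tilde d)$ over $\Z[t^{\pm1}]$, of Euler characteristic $1$. It carries an operator $\chi$ of degree $1$ with $\chi^2=0$ and $\chi\tilde d+\tilde d\chi=0$. Define
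\begin{equation}\label{eq:model}
C^\#=(\wC\otimes\Z^2,\ \tilde d\otimes1+\chi\otimes\mathsf h).
\end{equation}

\begin{theorem}[{\cite[\S8]{DS}}]\label{thm:DS}
At $t=1$, the complex $\wC$ computes $I^\natural(K)$. For $\Bbbk=\F$ and $\Bbbk=\Q$, the complex $C^\#\otimes\Bbbk$ computes $\I(K)$ with its $\Z/2$-grading. In particular, $\I(K)\cong H(\wC\otimes\F)^{\oplus2}$ over $\F$.
\end{theorem}

The $\Z/4$-grading of $\wC$ can be refined by giving $t$ a degree.

\begin{lemma}\label{lem:Z8}
The complex $\wC$ has a $\Z/8$-grading, with a homogeneous basis, in which $t$, $\tilde d$ and $\chi$ have degrees $4$, $-1$ and $1$.
\end{lemma}
\begin{proof}
A loop of singular connections with instanton number $k$ and monopole number $l$ has index $8k+4l$ and weight $t^{\pm l}$. Join each irreducible critical point to the reducible one by a path. Use this path both to lift the grading to $\Z/8$ and to choose a generator of the local system. An instanton together with the paths at its ends forms a loop. Its index therefore agrees mod $8$ with the difference of the lifted gradings, corrected by $4l$. Each component of $\tilde d$ counts instantons of one fixed index, and $\chi$ identifies a summand with its shifted copy.
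\end{proof}

\subsection{Surgery exact triangles}
Let $K\subset Y$ be a framed knot. The manifolds $Y$, $Y_n(K)$, $Y_{n+1}(K)$ are fillings of its exterior, and are joined in this cyclic order by $2$-handle cobordisms. Choose one of the three, and equip it with the core of its filling torus as $1$-cycle. Equip the cobordism into it with the cocore of the handle, the cobordism out of it with the core, and the third cobordism with the trivial bundle. Floer's theorem says that the induced maps on $I^\#$ form an exact triangle; see \cite[Theorem 2.1]{Sca} and \cite[\S2.5]{GME}.

The triangle also holds for $\I$, with a link $J$ in the exterior of $K$, by the same proof. Indeed, every cobordism in that proof is singular along $I\times J$, and the pieces cut off by stretching along $S^3$ and $S^1\times S^2$ miss $I\times J$. Instantons on these pieces have weight $1$. Weights are locally constant on moduli spaces and multiply under gluing, so each identity in the proof holds for the weighted counts.

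Finally, write $(r,\nu)$ for $(r_2,M)$ if $\Bbbk=\F$, and for $(r_0,\nu^\#)$ if $\Bbbk=\Q$. Mirroring preserves $r$ and negates $\nu$. Let $\widetilde K\subset S^3_n(K)$ be the dual knot.

\begin{theorem}[{\cite[Theorem 1.1]{LY}, \cite[Theorem 1.3]{Ye}}]\label{thm:large}
For integers $n>\nu$ and any $w$, we have $\dim I^\#(S^3_n(K),w;\Bbbk)=r+n-\nu$. The complex computing $\I(S^3_n(K),\widetilde K)$, specialized at $t=1$, has homology of dimension $2(r+n-\nu)$.
\end{theorem}

\section{Large surgeries}\label{sec:large}

The goal of this section is the following statement, from which Theorem \ref{thm:main} follows quickly.

\begin{theorem}\label{thm:torsion}
For every knot $K$, over both $\F$ and $\Q$, we have $\ell_\pm(K)=\frac12(r\pm\nu)$.
\end{theorem}

\subsection{Spheres of square $-2$}

\begin{lemma}\label{lem:sphere}
Let $W$ be a cobordism containing a sphere $S$ with $S\cdot S=-2$. Let $C$ be the connected sum of $S$ with an annulus $I\times U$ running beside the path of basepoints. Under the K\"unneth isomorphism, the map induced by $(W,C)$ with trivial bundle is a unit multiple of
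\[\big(I^\#(W)\pm t^{\pm1}I^\#(W,S)\big)\otimes1_A.\]
Here $I^\#(W,S)$ is the map for the bundle dual to $S$.
\end{lemma}
\begin{proof}
Choose a neighborhood $N$ of $S$ which meets $C$ in a disc $D$, so that replacing $D$ by a boundary-parallel disc $D_0$ turns $C$ into $I\times U$. We stretch along $\partial(N,D)=(\RP^3,U)$.

This pair has two flat singular $\SU(2)$ connections $\theta_0,\theta_1$, with holonomy $1$ and $-1$ around the generator of $\pi_1(\RP^3)$. Both are nondegenerate with stabilizer $U(1)$. Solutions outside $N$ are irreducible, because that side contains the path of basepoints. Solutions of index $i$ outside $N$ and index $j$ on $N$ glue to solutions of index $i+j+1$. Let $m_0,m_1$ be the weighted counts of index zero solutions outside $N$ with limits $\theta_0,\theta_1$.

First fill in $(N,D_0)$. For the trivial bundle, the solution of least energy is flat with limit $\theta_0$. For the bundle dual to $S$, it is projectively flat with limit $\theta_1$. Each is an unobstructed reducible of index $-1$, and all other solutions have index at least $3$. There is no gluing parameter, since each reducible has the same stabilizer as its limit. Flat solutions contribute no weight, so $m_0$ and $m_1$ induce $\pm I^\#(W)\otimes1_A$ and $\pm I^\#(W,S)\otimes1_A$.

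Now fill in $(N,D)$. The singular index formula contains the term $\frac12D\cdot D=-1$, so a solution of energy $\kappa$ has index $8\kappa-2$. The energies lie in $\frac18+\frac12\Z_{\ge0}$. As $N$ is negative definite, there is one reducible for each monopole number $l\in\Z$. It has energy $\frac12(l+\frac12)^2$ and limit $\theta_{l\bmod2}$. Thus exactly two reducibles have index $-1$, namely $l=0$ and $l=-1$. After a small generic perturbation they are unobstructed and there are no irreducibles of negative index; compare \cite[\S2]{DS2}. All other solutions have index at least $3$. The two reducibles have different limits, and their weights differ by a factor $t^{\pm1}$. Gluing gives $m_0\pm t^{\pm1}m_1$ up to a unit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torsion}}
Fix an odd integer $n>|\nu|$. Write $Y_j=S^3_j(K)$ and $V_j=I^\#(Y_j;\Bbbk)$. Let $W$ be the composite of the $2$-handle cobordisms
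\[Y_n\xrightarrow{W_1}Y_{n+1}\xrightarrow{W_2}Y_{n+2}.\]
It is simply connected and negative definite. The cocore of the first handle and the core of the second form a sphere $S$ of square $-2$. Put $P=I^\#(W)$ and $Q=I^\#(W,S)$.

Each of $P$ and $Q$ is a composite of two maps which occur in Floer triangles with third term $I^\#(S^3)=\Bbbk$. By Theorem \ref{thm:large}, the target of each of these maps has dimension one more than its source. Hence $P$ and $Q$ are injective. They preserve the absolute $\Z/2$-grading, for which $V_j$ has Euler characteristic $j$ \cite{Sca}. The odd parts of $V_n$ and $V_{n+2}$ both have dimension
\[d=\tfrac12(r-\nu),\]
so $P$ and $Q$ restrict to isomorphisms between them. Consequently, for any choice of signs, the map
\[f=P\pm t^{\pm1}Q\colon V_n\otimes R\to V_{n+2}\otimes R\]
is injective. On odd parts its determinant is a polynomial of degree $d$ in $t$ or $t^{-1}$ with nonzero constant term. Therefore
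\begin{equation}\label{eq:pencil}
\dim_\Bbbk(\coker f)_{\mathrm{odd}}=d.
\end{equation}

Next let $K_j$ be a curve of slope $j$ on a torus parallel to the boundary of the exterior of $K$. It is isotopic to $K$ in $S^3$, bounds a meridian disc in $Y_j$, and is isotopic to the dual knot in $Y_{j\pm1}$. Apply Floer's triangle to $(Y_n,Y_{n+1},S^3)$ with $J=K_n$, and to $(Y_{n+1},Y_{n+2},S^3)$ with $J=K_{n+2}$. In both cases put the $1$-cycle in $S^3$, where it is null-homologous. With $G=\I(Y_{n+1},\widetilde K)$, we obtain exact triangles
\begin{align*}
\cdots&\to V_n\otimes A\xrightarrow{\ \psi\ }G\to\I(K)\to\cdots,\\
\cdots&\to G\xrightarrow{\ \psi'\ }V_{n+2}\otimes A\to\I(K)\to\cdots,
\end{align*}
where $\psi$ and $\psi'$ are induced by $(W_1,I\times K_n)$ and $(W_2,I\times K_{n+2})$ with trivial bundles.

\begin{lemma}
Up to a unit, $\psi'\psi=f\otimes1_A$ for some choice of signs in $f$.
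\end{lemma}
\begin{proof}
The complement in $W_1$ of $I\times(\text{exterior of }K)$ is a $4$-ball. Take the exterior small enough that this ball contains $I\times K_n$. Capping this annulus with the meridian disc in $Y_n$ gives a boundary-parallel disc in the ball. The cocore is another such disc, and their boundaries are isotopic in the filling torus of $Y_{n+1}$. So the annulus is isotopic to the cocore with a small disc pushed down to $Y_n$. Likewise, $I\times K_{n+2}\subset W_2$ is the core with a small disc pushed up to $Y_{n+2}$.

Their union is the connected sum of $S$ with a thin annulus along an arc from $Y_n$ to $Y_{n+2}$. Since $W$ is simply connected, we may take the arc parallel to the path of basepoints. Now apply Lemma \ref{lem:sphere}.
\end{proof}

It follows that $\psi$ is injective and $\coker\psi\cong\I(K)$. By Lemma \ref{lem:rank},
\[\rank G=2\dim V_n+2=2(r+n+1-\nu).\]
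By Theorem \ref{thm:large}, this equals the dimension at $t=1$, so $G$ has no $(t-1)$-torsion. The torsion of $G$ meets the free module $V_n\otimes A$ trivially. It therefore embeds in $\I(K)$, and is killed by a power of $t-1$. Hence $G$ is free.

The three terms of the second triangle have ranks $\rank G$, $\rank G+2$ and $2$. So $\ker\psi'$ has rank zero and vanishes, and $\coker\psi'\cong\I(K)$. The cokernels of $\psi$, $\psi'\psi$ and $\psi'$ now form a short exact sequence
\[0\to\I(K)\to(\coker f)\otimes_RA\to\I(K)\to0.\]
All three modules have even free part. Both maps are homogeneous and nonzero modulo torsion, so both are even. Comparing odd parts and using \eqref{eq:pencil} gives $2\ell_-(K)=2d$. The formula for $\ell_+$ follows by applying this to $K^*$ and using \eqref{eq:mirror}.\qed

\subsection{Proof of Theorem \ref{thm:main}}
Work over $\F$. By Lemma \ref{lem:Z8}, the complex $\wC\otimes\F$ is $\Z/8$-graded, and $t$ is an invertible operator of degree $4$. Each graded piece of its homology $H$ is a module over $\F[t^{\pm2}]$. The module $H$ is obtained from the pieces of degrees $0,1,2,3$ by extending scalars to $\F[t^{\pm1}]$.

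By Theorem \ref{thm:DS} and Lemma \ref{lem:rank}, $H$ has rank one and its torsion is killed by a power of $(t+1)^2=t^2+1$. So $H$ is the sum of $R$ and homogeneous cyclic modules $R/(t^2+1)^{k}$ with $k>0$. Setting $t=1$ shows that there are $s$ of these. This proves the decomposition of $\I(K)=H^{\oplus2}$.

The $i$th cyclic summand occurs twice and has dimension $2|k_i|$. By Theorem \ref{thm:torsion},
\[r_2=\ell_++\ell_-=4\sum|k_i|,\qquad M=\ell_+-\ell_-=4\sum k_i.\]
Finally, $|k_i|\equiv k_i\pmod2$ and $|k_i|\ge1$.\qed

\section{Embedded surfaces}\label{sec:surf}

In this section the coefficients are $\F$. For a framed knot $L\subset Y$, let $F(L)$ and $F'(L)$ be the maps out of $I^\#(Y)$ induced by attaching a $2$-handle along $L$, with the trivial bundle and with the cocore respectively. For $K\subset S^3$ with framing $n$, we write $F_n(K)$ and $F'_n(K)$.

In Floer's triangle, the map from $I^\#(S^3)=\F$ is nonzero exactly when the dimension drops from the second term to the third. Theorem \ref{thm:GME} therefore gives
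\begin{equation}\label{eq:trace}
F_n(K)\ne0\iff n\le M(K),\qquad F'_n(K)\ne0\iff n\le M(K)-2.
\end{equation}

\subsection{Preliminaries}
The next lemma is the argument of \cite[Lemma 5.1]{BS}, applied to injectivity.

\begin{lemma}\label{lem:sum}
Suppose $F(L_1)$ is injective. If $F(L_2)$ is injective, so is $F(L_1\#L_2)$. If $F'(L_2)$ is injective, so is $F'(L_1\#L_2)$.
\end{lemma}
\begin{proof}
Attach both handles to $Y_1\#Y_2$. The induced map is the tensor product of the two given maps, so it is injective. Slide the first handle over the second and attach it first. This factors the map through the handle attachment along $L_1\#L_2$, with the stated bundle.
\end{proof}

Let $N_{k,e}$ be the oriented total space of the disc bundle over $\#^k\RP^2$ with Euler number $e$. It is obtained from $\natural^k(S^1\times B^3)$ by attaching a $2$-handle along a framed knot $B_{k,e}$. Here $B_{1,e}$ is the closure of a one-crossing $2$-braid in $S^1\times S^2$. Both $k$ and $e$ add under connected sum of these knots, and $-N_{k,e}=N_{k,-e}$.

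\begin{lemma}\label{lem:RP2}
The map $F(B_{1,-2})$ is injective.
\end{lemma}
\begin{proof}
Put $Z_e=\partial N_{1,e}$. This is surgery on the torus link $T_{2,4}$ with framings $0$ and $e+2$. The link is symmetric, with unknotted components. Blowing down the second component gives
\[Z_{-1}=S^3_{-4}(U),\qquad Z_{-3}=S^3_4(T_{2,3}).\]
We have $r_2(T_{2,3})=M(T_{2,3})=4$ by \cite[Theorem 1.10]{GME}. Hence $\dim I^\#(Z_{\pm1})=4$ and $\dim I^\#(Z_{\pm3})=6$.

For odd $e$, the linking matrix shows that the dual knot $w\subset Z_e$ is trivial in $H_1(Z_e;\F)$. So for even $e$ we have an exact triangle
\[\cdots\to I^\#(S^1\times S^2)\xrightarrow{F(B_{1,e})}I^\#(Z_e)\to I^\#(Z_{e+1})\to\cdots,\]
whose first term has dimension $2$. Thus
\[\dim I^\#(Z_e)=\dim I^\#(Z_{e+1})-2+2\rank F(B_{1,e}).\]
The manifold $N_{1,2}$ embeds in $S^4$, so the identity of $I^\#(S^3)$ factors through $F(B_{1,2})$. That map is therefore nonzero, and $\dim I^\#(Z_2)\ge6$. Since $Z_{-2}=-Z_2$, the case $e=-2$ gives $6\le2+2\rank F(B_{1,-2})$.
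\end{proof}

\subsection{Proof of Theorem \ref{thm:adj}}
Summing $\Sigma$ with a standard $\RP^2$ of Euler number $2$ preserves the hypothesis. So we may assume that $\Sigma$ has neighborhood $N_{k,e}$ with $e\ge2k+1$.

The framed knot $B_{k,-e-1}$ is the connected sum of $k$ copies of $B_{1,-2}$ and an unknot with framing $2k-e-1\le-2$. By Lemmas \ref{lem:sum} and \ref{lem:RP2} and by \eqref{eq:trace}, both $F(B_{k,-e-1})$ and $F'(B_{k,-e-1})$ are injective.

Consider the Floer triangle containing $F(B_{k,e})$ or $F'(B_{k,e})$. The preceding map is induced by a cobordism from $\partial N_{k,e+1}$ to $\#^k(S^1\times S^2)$. Read backwards, this is the handle attachment along $B_{k,-e-1}$. So the preceding map is the transpose of an injective map, and is surjective. Exactness gives
\[F(B_{k,e})=F'(B_{k,e})=0.\]
As $H^2(N_{k,e};\F)=\F$, these account for both bundles on $N_{k,e}$. Hence $N_{k,e}$, with a ball removed, induces the zero map for every bundle.

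Finally, if $Y$ is the incoming boundary of $W$, then $W$ factors through the split cobordism $(I\times Y)\natural N_{k,e}$. This induces zero by the K\"unneth formula.\qed

\begin{proof}[Proof of Corollary \ref{cor:genus}]
The trace of $M(K)$-surgery induces a nonzero map by \eqref{eq:trace}. It contains a closed surface with first Betti number $b(\Sigma)$ over $\F$ and Euler number $M(K)+e(\Sigma)$. So $M(K)+e(\Sigma)\le2b(\Sigma)$. Mirroring negates both terms on the left. For orientable $\Sigma$ we have $e(\Sigma)=0$ and $b(\Sigma)=2g(\Sigma)$.
\end{proof}

\section{Instanton $L$-space knots}\label{sec:L}

We now compare the two cases of Theorem \ref{thm:torsion} through the integral complex \eqref{eq:model}. The grading of Lemma \ref{lem:Z8} produces a congruence modulo $16$.

\begin{prop}\label{prop:16}
Let $K$ have genus $g>0$ and $M(K)=r_2(K)$. Then $M(K)\ge2g$, and equality implies $8\mid g$.
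\end{prop}
\begin{proof}
Large positive surgeries on $K$ are $L$-spaces over $\F$, hence over $\Q$. So $r_0=\nu^\#=2g-1$ by \cite[Theorem 1.18]{BS}. By Theorem \ref{thm:torsion}, the even torsion of $C^\#\otimes\Q$ has dimension $2g-1$, and that of $\wC\otimes\F$ has dimension $M/2$. In both cases it is killed by a power of $t-1$.

We use the following fact about a complex of free modules over a principal ideal domain. If the differential into a given degree has rank $\rho$, then the order of the torsion in that degree is the greatest common divisor of the $\rho\times\rho$ minors.

Let $D(x)$ be the matrix of $\tilde d+x\chi\colon\wC_{\mathrm{odd}}\to\wC_{\mathrm{even}}$ in a homogeneous basis. Let $\rho$ be the rank of $D(0)$ over $\F(t)$. Then $D(x)$ has a $\rho\times\rho$ minor $\Phi(t,x)$ such that $\Phi(t,0)\bmod2$ vanishes to order exactly $M/2$ at $t=1$.

Give $x$ degree $-2$. By Lemma \ref{lem:Z8}, $\Phi$ is homogeneous mod $8$. Since $\Phi(t,0)\ne0$, its degree is $0$ or $4$, and after multiplying by $t$ if necessary it is $0$. Then $\Phi\in\Z[t^{\pm2},tx^2]$. Define $\phi\in\Z[t^{\pm1}]$ by substituting $4(t-1)^2$ for $tx^2$. Because $4(t-1)^2\equiv4(t+1)^2\pmod{16}$, we have
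\begin{equation}\label{eq:16}
\phi(t)\equiv\Phi(t,0)\pmod2,\qquad\phi(t)\equiv\phi(-t)\pmod{16}.
\end{equation}

The differential of $C^\#$ from odd to even degrees is $D(\mathsf h)$, which has rank $2\rho$ over $\F(t)$. It has the same rank over $\Q(t)$. Indeed, the ranks of the differentials into and out of $C^\#_{\mathrm{odd}}$ can only drop mod $2$, and over either field they add up to the rank of $C^\#_{\mathrm{odd}}$, by Lemma \ref{lem:rank}.

The blocks of $D(\mathsf h)$ commute, and $t\,\mathsf h^2=4(t-1)^2$. So the $2\rho\times2\rho$ minor of $D(\mathsf h)$ corresponding to $\Phi$ is $\phi^2$, up to a unit. Hence $(t-1)^{2g-1}$ divides $\phi^2$, and
\[\phi=(t-1)^g\phi_0\quad\text{with }\phi_0\in\Z[t^{\pm1}].\]
Reducing mod $2$ gives $g\le M/2$.

Suppose $g=M/2$. Then $\phi_0(1)$ is odd, so $\phi_0(-1)$ is odd, and $\phi_0(-t)$ is a unit in $(\Z/16)[[t-1]]$. By \eqref{eq:16}, $(t-1)^g$ divides $(t+1)^g$ in this ring. The coefficient of $(t-1)^{g-1}$ in $(t+1)^g$ is $2g$, so $16\mid2g$.
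\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lspace}]
After mirroring, assume $M=r_2$. The bound $M\ge m(g)$ follows from Proposition \ref{prop:16} and $4\mid M$. The other bound is \eqref{eq:alex}.
\end{proof}

\section{Computations}\label{sec:comp}

The coefficients are again $\F$.

\subsection{Alternating knots}
We first compute $M$, by the argument used for $\upsilon$ in \cite{OSS}. The checkerboard surfaces $\Sigma_\pm$ of an alternating diagram have definite Gordon--Litherland forms of opposite signs. Hence $\sigma(K)=\pm b(\Sigma_\pm)+\frac12e(\Sigma_\pm)$ by \cite{GL}. Corollary \ref{cor:genus} gives
\[-2\sigma(K)=-e(\Sigma_+)-2b(\Sigma_+)\le M(K)\le-e(\Sigma_-)+2b(\Sigma_-)=-2\sigma(K).\]
By Theorem \ref{thm:torsion}, it follows that
\begin{equation}\label{eq:signed}
\ell_+(K)-\ell_-(K)=-2\sigma(K).
\end{equation}

To compute $r_2$ we use three classical facts.
\begin{itemize}
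\item The resolutions of a connected alternating diagram at a non-nugatory crossing are connected and alternating, and their determinants add up to that of the diagram.
\item The oriented resolution of such a crossing raises the signature by $1$ if the crossing is positive, and lowers it by $1$ if it is negative. This follows from the signature formula of \cite{Tra}.
\item Any oriented band move changes the signature by at most $1$.
\end{itemize}
Let $\xi(J)$ denote the average of the signature of $J$ over its orientations.

\begin{prop}\label{prop:alt}
If $J$ has a connected alternating diagram with $m\le2$ components, then
\[\ell_\pm(J)\le\det(J)-m\mp m\,\xi(J).\]
\end{prop}
\begin{proof}
We induct on the number of crossings, the case of no crossings being clear. Nugatory crossings may be removed. Every skein triangle below involves two knots and one two-component link. By Lemma \ref{lem:rank} their ranks are $2$, $2$ and $4$. So the maps into and out of the link are nonzero modulo torsion, and are even. The third map is odd.

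Suppose $m=2$. Resolve a crossing between the two components, obtaining knots $K_1$ and $K_2$. The crossing is positive for one relative orientation and negative for the other, and $K_1,K_2$ are the two oriented resolutions. Thus $\sigma(K_1)+\sigma(K_2)=2\xi(J)$. Exactness in odd degree gives
\[\ell_-(J)\le\ell_-(K_1)+\ell_-(K_2)\le\det(J)-2+2\xi(J).\]
The bound on $\ell_+$ is the same statement for $J^*$.

Suppose $J=K$ is a knot. By \eqref{eq:signed} and \eqref{eq:mirror}, the two inequalities for $K$ and the two for $K^*$ are all equivalent. Resolve any crossing, obtaining a two-component link $L$ and a knot $K_0$. Replacing $K$ by $K^*$ if necessary, the triangle is
\[\cdots\to\I(K_0)\to\I(L)\to\I(K)\to\I(K_0)\to\cdots.\]
The odd part of $\I(K)$ is torsion, so it maps to the even torsion of $\I(K_0)$. Therefore
\[\ell_-(K)\le\ell_-(L)+\ell_+(K_0)\le\det(K)-3+2\xi(L)-\sigma(K_0).\]
The knots $K$ and $K_0$ arise by oriented band moves from the two relative orientations of $L$. So $2\xi(L)\le\sigma(K)+\sigma(K_0)+2$, and $\ell_-(K)\le\det(K)-1+\sigma(K)$.
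\end{proof}

For an alternating knot, Proposition \ref{prop:alt} gives $r_2=\ell_++\ell_-\le2\det(K)-2$. The reverse inequality follows from \eqref{eq:alex}, since $\|\Delta_K\|\ge\det(K)$. This proves Theorem \ref{thm:comp}(1).

\subsection{Torus knots}
Positive torus knots have positive lens space surgeries, so $r_2=M$. We bound $M$ from both sides.

Suppose $K'$ is obtained from $K$ by a positive full twist on $p$ parallel strands. The blow-up of the $n$-trace of $K'$ contains the $(n-p^2)$-trace of $K$. Blowing up does not change the induced map, because $F_{-1}(U)\ne0$. By \eqref{eq:trace} we get $M(K')\le M(K)+p^2$. As $4\mid M$, this improves to
\[M(K')\le M(K)+4\lfloor p^2/4\rfloor.\]
Applying this at each step of the Euclidean algorithm gives $M(T_{p,q})\le pq-\omega(p,q)$.

For the lower bound we use Batson's pinch moves \cite{Bat}, whose relation to continued fractions is described in \cite{JVC}. For $p,q\ge2$, write $p/q=[c_0,\dots,c_m]$ with $c_m\ge2$, and put $p'/q'=[c_0,\dots,c_m-2]$. The squares for $(p',q')$ have the same side lengths mod $2$ as those for $(p,q)$, except that two unit squares are lost. Here we allow squares of side zero. So $\omega(p',q')=\omega(p,q)-2$.

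Since $|pq'-p'q|=2$, the curves $T_{p,q}$ and $T_{p',q'}$ cobound a punctured M\"obius band in a thickened Heegaard torus. It induces the framings $pq$ and $p'q'$ on its boundary. After $j$ such steps we reach a pair $(p_j,q_j)$ with an entry at most $1$. This is an unknot, and $\omega(p_j,q_j)=p_jq_j$. Stacking the bands and capping with a disc gives a surface $\Sigma\subset B^4$ bounded by $T_{p,q}$, with $b(\Sigma)=j$ and $e(\Sigma)=p_jq_j-pq$. Corollary \ref{cor:genus} now gives
\[M(T_{p,q})\ge pq-p_jq_j-2j=pq-\omega(p,q).\]
This proves Theorem \ref{thm:comp}(2).

\end{document}
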